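\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short derivation of the differential equations
for commutative Wiener--Hopf matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shanin reduced the factorization of an algebraic matrix of Moiseev's class to two ordinary
differential equations: a linear one (ODE1) for the factor, and a non-linear one (ODE2) for
the coefficient of ODE1. A simpler proof of his theorem is given. First, a rational matrix
commuting with the jumps is written as a single sum over branches. Second, a diagonal power
is split off from the factor at the end of each cut, and this gives ODE1. Finally, the
algebraic part of ODE2 is read off from the same local formula, and the differential part is
ODE1 taken at finitely many points. The proof needs no Riemann surface of eigenvectors, no
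Lax equation and no asymptotic matching. It also determines the function that enters ODE2
by an explicit formula.
\end{abstract}

\section{Introduction}

The Wiener--Hopf method of diffraction theory \cite{Noble} requires a matrix $G(k)$, given
near the real axis, to be split as
\begin{equation}
G(k)=U^{-1}(k)\,W(k),
\label{WH}
\end{equation}
with $U$ regular and invertible below the axis and $W$ above it. A scalar function is split
by a Cauchy integral of its logarithm. For matrices no general formula is known; see the
survey \cite{Kisil}. An important exception is Moiseev's class \cite{Moiseev}, in which $G$
is a combination, with scalar coefficients, of powers of one polynomial matrix. Here the
problem becomes scalar on a Riemann surface, at the cost of solving Jacobi's inversion
problem \cite{Zverovich,Antipov}. Special cases can be treated by the more direct methods of
Khrapkov \cite{Khrapkov} and Daniele \cite{Daniele}.

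For algebraic $G$, Shanin \cite{Shanin} found a way around Jacobi's problem. Following Hurd
\cite{Hurd}, he replaced (\ref{WH}) by a Riemann--Hilbert problem on vertical cuts. Then he
let the ends of the cuts move with a parameter $b$, as in \cite{ShaninOE} (see
\cite{Korolkov} for a later application). The solution obeys a linear equation in $b$, called
ODE1. The main result of \cite{Shanin}, Theorem~2 there, says that in the commutative case
the coefficient of ODE1 satisfies a closed non-linear system, called ODE2.

The only proof known to us is the original one. In it, a rational matrix $B$ is built on the
Riemann surface of the eigenvectors of the jump. The logarithmic derivative of $UB$ is
computed in two ways, which gives a Lax equation. This equation is expanded in partial
fractions. One of the resulting relations shows that certain matrices share their
eigenvectors, but it does not say which eigenvalue goes with which eigenvector. That is
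settled by an asymptotic argument as $b\to i\infty$, followed by continuation in~$b$.

The present proof has three steps. First, $B$ is obtained from one symmetric sum. Second,
near the end of a cut we write $U$ as an analytic matrix $E$ times a diagonal power times a
known matrix, and deduce ODE1. Third, we observe that the two matrices compared in ODE2 are
conjugates of known diagonal matrices by {\em the same value of}~$E$. So there is no
commutation relation to derive and nothing to match. No result of \cite{Shanin} is used, and
the differentiability of $U$ in $b$, which is taken for granted there, is proved.

The tools are not new. Local formulas of this kind, with constant exponents, are basic in
isomonodromy theory \cite{JMU}; the closest use we know is by Harnad and Its
\cite[proof of Theorem~2.1]{HI}. Diagonalizing both members of a Lax pair by one local factor
is familiar from integrable systems \cite[Chapter~3]{BBT}. Weighted sums over branches appear,
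for another purpose, in \cite[Section~4.2]{SD}. The estimate in Section~4.2 is an elementary
case of the usual small-norm argument \cite{Deift}. The matrix $UBU^{-1}$, and the use of
Liouville's theorem to show that it is rational, come from \cite{Shanin}.

\section{Problem formulation}

\subsection{The Riemann--Hilbert problems}

Continue $U$ into the upper half--plane by $U=WG^{-1}$. It acquires jumps on disjoint cuts
$\Gamma_j=(k_j,k_j+i\infty)$, $j=1,\dots,p$, issuing from the branch points of $G$. If $k^+$
and $k^-$ denote the right and the left shore, the jump on $\Gamma_j$ is
$H_j(k)=G(k^-)G^{-1}(k^+)$. From now on only the $H_j$ matter.

As in \cite{Shanin}, each $H_j$ is an algebraic $N\times N$ matrix, analytic and non-singular
along $\Gamma_j$, and tending to $I$ at infinity. Its eigenvalues are distinct for all but
finitely many $k$. The commutativity condition is
\begin{equation}
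[H_{j_1}(k),H_{j_2}(k)]=0
\quad\mbox{for all $j_1,j_2$ and all branches of the two matrices.}
\label{comm}
\end{equation}

For $b\in(0,i\infty)$ put $a_j=k_j+b$. We are given a family of matrices $U(b,k)$, analytic
in $k$ and non-singular outside the rays $[a_j,a_j+i\infty)$. They extend continuously, with
non-singular values, to the shores of the open rays, and
\begin{equation}
U(b,k^+)=U(b,k^-)H_j(k)\ \ \mbox{on }(a_j,a_j+i\infty),
\qquad U(b,k)\to I\ \ \mbox{as }|k|\to\infty .
\label{RH}
\end{equation}
The original problem corresponds to $b=0$. The existence of the family is a hypothesis, here
as in \cite{Shanin}.

It remains to fix the behavior at the ends. Call $b$ {\em regular} if near each $a_j$
\[
H_j(k)=P_j(k)F_j(k)P_j^{-1}(k),
\]
where $P_j$ is analytic and non-singular and $F_j$ is diagonal. All but finitely many $b$ are
regular, since distinct eigenvalues have analytic eigenvectors. Put
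\[
\Lambda_j(k)=\frac{1}{2\pi i}\log F_j(k).
\]
The logarithm is continued along the cut from the value zero at infinity; we use only that
one analytic branch serves all nearby $b$. For regular $b$ the end condition is
\begin{equation}
U(b,k)=\bigl(K_j(b)+o(1)\bigr)\,(k-a_j)^{\Lambda_j(a_j)}\,P_j^{-1}(k),
\qquad k\to a_j,
\label{end}
\end{equation}
where $K_j(b)$ is non-singular and $-3\pi/2\le\arg(k-a_j)\le\pi/2$. The matrix $P_j$ is unique
up to the order and scaling of its columns, and these do not affect the condition. In
\cite{Shanin} the last factor is printed as $K_j^{-1}$. Section~5.3 shows that nothing is
lost by using (\ref{end}).

\subsection{The two equations}

The equation ODE1 is
\begin{equation}
\frac{\partial U(b,k)}{\partial b}=\sum_{j=1}^p\frac{s_j(b)}{k-a_j}\;U(b,k).
\label{ODE1}
\end{equation}
The system ODE2 involves fixed points $\rho_1,\dots,\rho_d$ and auxiliary matrices $r_l(b)$:
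\begin{align}
\frac{dr_l}{db}&=\sum_{j=1}^p\frac{[s_j,r_l]}{\rho_l-a_j}, && l=1,\dots,d,
\label{ODE2a}\\
s_j&={\cal F}\Bigl(-\Lambda_j(a_j),\ I+\sum_{l=1}^d\frac{r_l}{a_j-\rho_l}\Bigr),
&& j=1,\dots,p.
\label{ODE2b}
\end{align}
Here ${\cal F}(M_1,M_2)$ is a matrix with the eigenvalues of $M_1$ and the eigenvectors of
$M_2$. It is defined when the eigenvalues of $M_2$ are distinct, and it depends on how the
eigenvalues of $M_1$ are assigned to the eigenvectors of $M_2$. We have to find matrices
$r_l$ and an assignment for which the system holds.

\section{A rational matrix commuting with the jumps}

\begin{proposition}
\label{propB}
There is a matrix
\begin{equation}
B(k)=I+\sum_{l=1}^d\frac{t_l}{k-\rho_l},
\label{B}
\end{equation}
with distinct points $\rho_l$ off the closed cuts, which commutes with all the $H_j(k)$ and
has distinct eigenvalues for all but finitely many $k$.
\end{proposition}

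\noindent{\bf Proof.}
Let $H^{(1)},\dots,H^{(q)}$ be the branches of $H_1$. Take a point $k_0$ at which they are
analytic, their values are pairwise different, and $H^{(1)}$ has distinct eigenvalues. Take a
linear functional $\ell$ on matrices for which the numbers $c_n=\ell(H^{(n)}(k_0))$ are
pairwise different. For a constant $c\notin\{c_1,\dots,c_q\}$ put
\[
A(k)=\sum_{n=1}^q\frac{H^{(n)}(k)}{c-\ell(H^{(n)}(k))}.
\]
This algebraic matrix is symmetric in the branches, so it is rational. By (\ref{comm}) it
commutes with all the $H_j$. As $c\to c_1$ we have $(c-c_1)A(k_0)\to H^{(1)}(k_0)$, so we can
fix $c$ such that $A(k_0)$ has distinct eigenvalues. The discriminant of the characteristic
polynomial of $A$ is then a non-zero rational function, and it has finitely many zeros.

Multiply $A$ by a common denominator to make it polynomial. Then $B=I+A/\xi$ has the required
properties, where $\xi(k)=\prod_{l=1}^d(k-\rho_l)$, $d>\deg A$, and the $\rho_l$ are any
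distinct points off the closed cuts. \hfill$\square$

\section{Local form of the solution and ODE1}

\subsection{The solution near the end of a cut}

\begin{proposition}
\label{propE}
Let $b$ be regular. Take a disc which contains $a_j$, meets no cut other than $\Gamma_j$, and
in which $P_j^{\pm1}$ and $\Lambda_j$ are analytic. In this disc
\begin{equation}
U(b,k)=E_j(b,k)\,(k-a_j)^{\Lambda_j(k)}\,P_j^{-1}(k),
\label{local}
\end{equation}
where $E_j$ is analytic in $k$ and non-singular, and $E_j(b,a_j)=K_j(b)$.
\end{proposition}

\noindent{\bf Proof.}
Define $E_j$ by (\ref{local}). From the left shore to the right one, both $UP_j$ and
$(k-a_j)^{\Lambda_j(k)}$ are multiplied on the right by $F_j(k)$. Hence $E_j$ has no jump and
is analytic for $k\ne a_j$. Since $(\Lambda_j(k)-\Lambda_j(a_j))\log(k-a_j)\to0$, condition
(\ref{end}) says that $E_j\to K_j$ as $k\to a_j$. Thus the singularity is removable.
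\hfill$\square$

\subsection{Derivation of ODE1}

\begin{theorem}
\label{th1}
At every regular $b$ the matrix $U$ is differentiable in $b$ and obeys (\ref{ODE1}) with
\begin{equation}
s_j=-K_j\,\Lambda_j(a_j)\,K_j^{-1}.
\label{s}
\end{equation}
\end{theorem}

If one allows the conditions of the problem to be differentiated in $b$, as in
\cite{Shanin}, this is immediate. The matrix $(\partial_bU)U^{-1}$ has no jumps and vanishes
at infinity. By (\ref{local}) it equals
$(\partial_bE_j)E_j^{-1}-E_j\Lambda_jE_j^{-1}/(k-a_j)$ near $a_j$, and Liouville's theorem
applies. To avoid that assumption we make the same computation with a finite increment.

\medskip
\noindent{\bf Proof.}
Fix $b$ and take $\varepsilon$ so small that the discs $|k-a_j|<3\varepsilon$ are disjoint and
are as in Proposition~\ref{propE}. For small imaginary $h$ put
\[
X(k)=U(b+h,k)\,U^{-1}(b,k),\qquad Y_j(k)=E_j(b+h,k)\,E_j^{-1}(b,k),
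\]
and let $\sigma_j(k)=-E_j(b,k)\Lambda_j(k)E_j^{-1}(b,k)$. In the ring
$\varepsilon\le|k-a_j|\le2\varepsilon$, formula (\ref{local}) gives
$X=Y_j\,E_j(b,k)\bigl(1-h/(k-a_j)\bigr)^{\Lambda_j(k)}E_j^{-1}(b,k)$. So, uniformly in the ring,
\begin{equation}
X-Y_j=h\,Y_j\Bigl(\frac{\sigma_j(k)}{k-a_j}+O(h)\Bigr).
\label{ring}
\end{equation}
By (\ref{RH}), $X$ is analytic outside the segments $[a_j,a_j+h]$ and tends to $I$ at
infinity. The matrix $Y_j$ is analytic in the $j$-th disc. Hence, outside the circles of
integration, Cauchy's formula reads
\begin{equation}
X(k)-I=\sum_{j=1}^p\frac{1}{2\pi i}\oint_{|z-a_j|=\varepsilon}\frac{X(z)-Y_j(z)}{k-z}\,dz .
\label{cauchy}
\end{equation}

Let $\mu$ be the maximum of $\|Y_j(k)-I\|$ over all $j$ and $|k-a_j|\le2\varepsilon$. By the
maximum principle it is attained on a circle $|k-a_j|=2\varepsilon$. There, by (\ref{ring})
and (\ref{cauchy}), both $X-Y_j$ and $X-I$ are $O(|h|(1+\mu))$. Thus
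$\mu\le\mbox{const}\cdot|h|(1+\mu)$, and so $\mu=O(h)$. We may therefore replace $Y_j$ by $I$
on the right of (\ref{ring}). Taking residues in (\ref{cauchy}), we get
\[
X(k)=I+h\sum_{j=1}^p\frac{\sigma_j(a_j)}{k-a_j}+O(h^2).
\]
Since $\varepsilon$ can be arbitrarily small, this proves (\ref{ODE1}) with
$s_j=\sigma_j(a_j)$, which is (\ref{s}). \hfill$\square$

\section{ODE2}

\subsection{Proof of the main theorem}

Take any $B$ with the properties listed in Proposition~\ref{propB}, and define
\begin{equation}
r_l(b)=U(b,\rho_l)\,t_l\,U^{-1}(b,\rho_l).
\label{r}
\end{equation}
Differentiating this product by means of (\ref{ODE1}) at $k=\rho_l$ gives (\ref{ODE2a}).

To obtain (\ref{ODE2b}), let $b$ be regular and put $R=UBU^{-1}$. This matrix has no jumps,
because $B$ commutes with the $H_j$. Near $a_j$ the matrix $D_j=P_j^{-1}BP_j$ commutes with
$F_j$, whose diagonal entries are distinct almost everywhere. So $D_j$ is diagonal, the powers
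in (\ref{local}) cancel, and
\[
R=E_jD_jE_j^{-1}.
\]
In particular, $R$ is analytic at $a_j$. Its only possible singularities are simple poles at
the $\rho_l$, with residues (\ref{r}), and it tends to $I$ at infinity. By Liouville's
theorem, $R=I+\sum_l r_l/(k-\rho_l)$. Set $k=a_j$ and put the result next to (\ref{s}):
\begin{equation}
I+\sum_{l=1}^d\frac{r_l}{a_j-\rho_l}=K_j\,D_j(a_j)\,K_j^{-1},
\qquad
s_j=-K_j\,\Lambda_j(a_j)\,K_j^{-1}.
\label{pair}
\end{equation}
The columns of $K_j$ are eigenvectors of both matrices. This is (\ref{ODE2b}), together with
the assignment of the eigenvalues.

Since $R$ and $B$ have the same characteristic polynomial, the right-hand sides of
(\ref{ODE2b}) are defined exactly when each $B(a_j)$ has distinct eigenvalues. This is so for
all but finitely many $b$. Every such $b$ is regular, because the eigenvectors of $B$ are then
analytic near $a_j$ and diagonalize $H_j$. We have proved Theorem~2 of \cite{Shanin} in the
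following explicit form.

\begin{theorem}
\label{th2}
Let the matrices $H_j$ and the family $U(b,k)$ be as in Section~2.1. Then a matrix $B$ as in
Proposition~\ref{propB} exists. For any such $B$, the coefficients $s_j$ of ODE1 and the
matrices (\ref{r}) obey ODE2. Namely, (\ref{ODE2a}) holds wherever ODE1 does, in particular
for all regular $b$, and the equations (\ref{ODE2b}) hold wherever their right-hand sides are
defined. The function $\cal F$ assigns the $m$-th diagonal entry of $-\Lambda_j(a_j)$ to the
eigenvector whose eigenvalue is the $m$-th diagonal entry of $D_j(a_j)$.
\end{theorem}

\subsection{The function $\cal F$ and the initial conditions}

Let $\lambda_{jm}$ and $\beta_{jm}$ be the diagonal entries of $\Lambda_j(a_j)$ and
$D_j(a_j)$. They are known in advance from $H_j$ and $B$. By (\ref{pair}) and Lagrange
interpolation,
\begin{equation}
s_j=-\sum_{m=1}^N\lambda_{jm}\prod_{n\ne m}
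\frac{R(b,a_j)-\beta_{jn}I}{\beta_{jm}-\beta_{jn}},
\qquad
R(b,a_j)=I+\sum_{l=1}^d\frac{r_l}{a_j-\rho_l}.
\label{lagr}
\end{equation}
So ODE2 is a system for the $r_l$ alone, polynomial in the unknowns, and no eigenvectors have
to be followed while it is solved. The $s_j$ do not depend on the choice of $B$, since
(\ref{s}) does not contain it.

The initial condition $U(i\infty,k)=I$, which \cite{Shanin} takes from the general theory, is
not part of Theorem~\ref{th2} and has not been used. Given this condition, (\ref{r}) yields
$r_l(i\infty)=t_l$.

\subsection{The form of the end condition}

This subsection only compares formulations; the proof above does not depend on it. Drop the
index $j$ and put $z=k-a$. Read literally, the leading term prescribed in \cite{Shanin} gives
\begin{equation}
U=\Phi(k)\,z^{\Lambda(a)}\,C,\qquad \Phi(k)\to K\ \ \mbox{as }k\to a,
\label{lit}
\end{equation}
with $C=K^{-1}$. For $N=1$ this would force the leading coefficient to be~$1$, which is why we
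did not adopt it. Nevertheless, (\ref{lit}) with any constant non-singular $K$ and $C$ implies
(\ref{end}).

Indeed, let $H(a)$ have distinct eigenvalues. The matrix $E$ defined by (\ref{local}) has no
jump and grows at most as a power, so it is meromorphic at $a$. Along the cut,
$EFE^{-1}=U(k^+)U^{-1}(k^-)\to KF(a)K^{-1}$. Hence $EFE^{-1}$ is analytic at $a$ and has an
analytic matrix of eigenvectors $Q$ with $Q(a)=K$. Then $E=Q\Delta$ with $\Delta$ diagonal, and
(\ref{lit}) becomes
\[
\Delta\,z^{\Lambda(k)}(CP)^{-1}z^{-\Lambda(a)}\to I .
\]
The diagonal entries of this relation show that $\Delta^{-1}$ has a finite limit, and its
determinant shows that the limit is non-singular. So $E$ has a non-singular limit, which is
(\ref{end}). For a family continuous in $(b,k)$, as in \cite{Shanin}, the conclusion extends to
the finitely many other regular $b$ by the maximum principle for $E^{\pm1}$.

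\section{Example: Khrapkov's matrices}

Let $N=2$ and $H_j=g_{0j}I+g_{1j}A$, where $A$ is a traceless polynomial matrix,
$A^2=\phi I$ and $\phi\not\equiv0$. Take $B=I+A/\xi$ as in Section~3. The eigenvalues
$1\pm\sqrt\phi/\xi$ of $B$ correspond to the eigenvalues $f_j^\pm=g_{0j}\pm g_{1j}\sqrt\phi$ of
$H_j$. By (\ref{lagr}), up to a multiple of $I$ the matrix $s_j$ equals
\[
\eta_j(a_j)\,\xi(a_j)\,\bigl(R(b,a_j)-I\bigr),
\qquad
\eta_j=-\frac{\log f_j^+-\log f_j^-}{4\pi i\sqrt\phi}.
\]
Thus, whatever the degree of $\phi$, ODE2 is the quadratic system
\[
\frac{dr_l}{db}=\sum_{j=1}^p\eta_j(a_j)\,\xi(a_j)
\sum_{n=1}^d\frac{[r_l,r_n]}{(a_j-\rho_l)(a_j-\rho_n)} .
\]

As a check, take the first example of \cite{Shanin}: $p=1$, $\xi=k^2-1$, and
\[
A=\begin{pmatrix}1&k\\k&-1\end{pmatrix},
\qquad
J\equiv t_1+t_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The system is $r_1'=-r_2'=\eta_1(a_1)[r_1,r_2]$. With $r_l(i\infty)=t_l$ we get $r_1+r_2=J$ and
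\[
r_l=e^{-\zeta J}\,t_l\,e^{\zeta J},
\qquad
\zeta(b)=\int_{i\infty}^b\eta_1(k_1+\tau)\,d\tau .
\]
This agrees with the expression for $R$ obtained in \cite{Shanin} from Khrapkov's formula.

\section{Conclusion}

Shanin's theorem has been derived, for any dimension and any number of cuts, from the local
formula (\ref{local}). The differential part of ODE2 is ODE1 at the poles of $B$. The algebraic
part expresses the fact that one matrix $K_j$ diagonalizes both $s_j$ and $R(b,a_j)$. The
argument is local in $b$, so it applies on any open interval on which the Riemann--Hilbert
problems are solvable.

\begin{thebibliography}{99}

\bibitem{Noble}
B. Noble, {\em Methods based on the Wiener--Hopf technique} (Pergamon Press, London, 1958).

\bibitem{Kisil}
A. V. Kisil, I. D. Abrahams, G. Mishuris and S. V. Rogosin, The Wiener--Hopf technique, its
generalisations and applications: constructive and approximate methods, arXiv:2107.06088.

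\bibitem{Moiseev}
N. G. Moiseev, Factorization of matrix functions of special form,
{\em Soviet Math. Dokl.} {\bf 39} (1989) 264--267.

\bibitem{Zverovich}
E. I. Zverovich, Boundary value problems in the theory of analytic functions in H\"older
classes on Riemann surfaces, {\em Russian Math. Surveys} {\bf 26} (1971) 117--192.

\bibitem{Antipov}
Y. A. Antipov and V. V. Silvestrov, Factorization on a Riemann surface in scattering theory,
{\em Quart. J. Mech. Appl. Math.} {\bf 55} (2002) 607--654.

\bibitem{Khrapkov}
A. A. Khrapkov, Certain cases of the elastic equilibrium of an infinite wedge with a
nonsymmetric notch at the vertex, subjected to concentrated forces,
{\em J. Appl. Math. Mech.} {\bf 35} (1971) 625--637.

\bibitem{Daniele}
V. G. Daniele, On the solution of vector Wiener--Hopf equations occurring in scattering
problems, {\em Radio Science} {\bf 19} (1984) 1173--1178.

\bibitem{Shanin}
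A. V. Shanin, Wiener--Hopf matrix factorization using ordinary differential equations in the
commutative case, arXiv:1301.4000.

\bibitem{Hurd}
R. A. Hurd, The Wiener--Hopf--Hilbert method for diffraction problems,
{\em Can. J. Phys.} {\bf 54} (1976) 775--780.

\bibitem{ShaninOE}
A. V. Shanin, An ODE--based approach to some Riemann--Hilbert problems motivated by wave
diffraction, arXiv:1210.1964.

\bibitem{Korolkov}
A. V. Shanin and A. I. Korolkov, Diffraction by an impedance strip II. Solving
Riemann--Hilbert problems by OE--equation method, arXiv:1412.0582.

\bibitem{JMU}
M. Jimbo, T. Miwa and K. Ueno, Monodromy preserving deformation of linear ordinary
differential equations with rational coefficients.~I, {\em Physica D} {\bf 2} (1981) 306--352.

\bibitem{HI}
J. Harnad and A. R. Its, Integrable Fredholm operators and dual isomonodromic deformations,
{\em Comm. Math. Phys.} {\bf 226} (2002) 497--530; arXiv:solv-int/9706002.

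\bibitem{BBT}
O. Babelon, D. Bernard and M. Talon, {\em Introduction to classical integrable systems}
(Cambridge University Press, Cambridge, 2003).

\bibitem{SD}
A. V. Shanin and E. M. Doubravsky, Criteria for commutative factorization of a class of
algebraic matrices, arXiv:1211.4424.

\bibitem{Deift}
P. Deift, {\em Orthogonal polynomials and random matrices: a Riemann--Hilbert approach},
Courant Lecture Notes~3 (Courant Institute, New York, 1999).

\end{thebibliography}
\end{document}
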